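\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Ww}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
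\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{ACC for weighted volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted volumes of log Fano fibration germs with fixed dimension and DCC coefficients are shown to satisfy the ascending chain condition. Away from zero they are the values of finitely many monotone functions of the coefficients, and their accumulation points are again weighted volumes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}
The ground field is $\Cc$ throughout.

A log Fano fibration germ $(X/Z\ni z,B)$ is a klt pair $(X,B)$ together with a contraction $X\to Z$, for which $-(K_X+B)$ is ample, and a closed point $z\in Z$. Log Fano pairs, klt singularities, Mori fibre spaces, and divisorial and flipping contractions are all of this form. In their work on K\"ahler--Ricci shrinkers, Sun and Zhang \cite{SZ24} attached to such a germ a \emph{weighted volume} $\Ww(X/Z\ni z,B)$, the algebraic counterpart of the Gaussian density. If $Z$ is a point, it is the exponential of the $\mathbf H$-invariant studied in \cite{HL24,BLXZ23}, up to normalization. If $X=Z$, it is $(e/n)^n$ times the local volume of C. Li \cite{Li18}, where $n=\dim X$. The stable degeneration conjecture of Sun and Zhang for these germs was proved in \cite{HMQWZ26}. See \cite{Oda25} for other aspects of the theory.

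Lc thresholds and local volumes satisfy the ascending chain condition (ACC) when the coefficients satisfy the descending chain condition (DCC). This paper is about the same property for weighted volumes.

\begin{ques}\label{ques: acc}
For a positive integer $n$ and a set $\Gamma\subset[0,1]$, put
$$\cW_{n,\Gamma}:=\left\{\Ww(X/Z\ni z,B)\Bigm|(X/Z\ni z,B)\text{ a log Fano fibration germ},\ \dim X=n,\ B\in\Gamma\right\}.$$
If $\Gamma$ satisfies the DCC, does $\cW_{n,\Gamma}$ satisfy the ACC?
\end{ques}

For $X=Z$, Xu and Zhuang \cite{XZ24} proved discreteness away from zero when $\Gamma$ is finite, and Han, Liu and Qi \cite{HLQ24} proved the ACC for every DCC set. For general fibrations the closest work is \cite{Bdd26}, which extends the boundedness results of \cite{XZ24} to log Fano fibration germs. Boundedness of the K-semistable germs gives discreteness for a finite set of rational coefficients, and we claim no novelty in that case. To our knowledge Question \ref{ques: acc} has remained open for infinite $\Gamma$. We answer it for arbitrary real coefficients and arbitrary $Z$.

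\begin{thm}\label{thm: acc}
Let $n$ be a positive integer and $\Gamma\subset[0,1]$ a DCC set. Then $\cW_{n,\Gamma}$ satisfies the ACC.
\end{thm}

The DCC hypothesis is also necessary (Remark \ref{rem: sharp}). Theorem \ref{thm: acc} comes from a statement with no chain condition in it. Write $\Gamma_+$ for the set of finite sums of elements of $\Gamma$ which lie in $[0,1]$, the empty sum included. A function on $[0,1]^p$ is called \emph{non-increasing} if it is non-increasing in each variable.

\begin{thm}\label{thm: finite list}
Let $n$ be a positive integer and $\epsilon\in(0,1)$. There are an integer $p$ and finitely many non-increasing functions $G_1,\dots,G_r\colon[0,1]^p\to[0,+\infty]$, depending only on $n$ and $\epsilon$, with the following property. For every set $\Gamma\subset\{0\}\cup[\epsilon,1]$,
$$\cW_{n,\Gamma}\cap[\epsilon,+\infty)\ \subset\ \bigcup_{j=1}^rG_j\big((\Gamma_+)^p\big).$$
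\end{thm}

The proof of the local case in \cite{HLQ24} raises the coefficients to their limits, and its main step shows that the log canonical divisor stays $\Rr$-Cartier. For a fibration one would also need $-(K_X+B)$ to stay ample, which is false (Remark \ref{rem: ampleness}). We proceed differently. After a stable degeneration, the weighted volume is computed by a torus action. We lower all coefficients to one rational number and pass to the anticanonical model. The cone over this model has local volume bounded from below, and we deduce from \cite{XZ24,Zhu24} that the model is bounded together with its torus action. The original pair is then recovered from divisors of log discrepancy at most $1$ over the model. This leaves finitely many possibilities for a multigraded Hilbert function, which determines the weighted volume.

\medskip
\noindent{\it Applications.} Theorem \ref{thm: finite list} also covers finite sets of real numbers, and the opposite chain condition. The local versions of the next statements are \cite[Theorem 1.2]{XZ24} and the last theorem of \cite{HLQ24}.

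\begin{cor}\label{cor: other}
Let $n$ be a positive integer, $\epsilon\in(0,1)$, and $\Gamma\subset\{0\}\cup[\epsilon,1]$.
\begin{enumerate}
\item If $\Gamma$ is finite, then $\cW_{n,\Gamma}\cap[\epsilon,+\infty)$ is finite.
\item If $\Gamma$ satisfies the ACC, then $\cW_{n,\Gamma}\cap[\epsilon,+\infty)$ satisfies the DCC.
\end{enumerate}
\end{cor}

We can also locate the accumulation points.

\begin{thm}\label{thm: closed}
Let $n$ be a positive integer, and let $\Gamma\subset[0,1]$ be a set whose non-zero elements have a positive lower bound. Every positive accumulation point of $\cW_{n,\Gamma}$ belongs to $\cW_{n,\overline{\Gamma_+}}$. In particular, $\cW_{n,\Gamma}\cup\{0\}$ is closed if $\Gamma=\overline{\Gamma_+}$.
\end{thm}

\section{Preliminaries}

Our conventions on pairs and the minimal model program are those of \cite{KM98,BCHM10}. The log discrepancy of a valuation $v$ is $A_{X,B}(v)$. We write $B\in\Gamma$ if all coefficients of $B$ lie in $\Gamma$, and we regard $\Supp B$ as a reduced divisor.

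\begin{defn}\label{defn: weighted volume}
Let $f\colon X\to Z$ be a projective morphism of normal varieties with $f_*\cO_X=\cO_Z$ and $Z$ affine. Let $z\in Z$ be a closed point, $B\ge0$ an $\Rr$-divisor, and $n=\dim X$. We call $(X/Z\ni z,B)$ a \emph{log Fano fibration germ} if $(X,B)$ is klt and $-(K_X+B)$ is ample over $Z$. The following notions make sense without these two conditions.

Let $\Val_z$ be the set of real valuations of $\Cc(X)$ with finite log discrepancy and centre in $f^{-1}(z)$. It contains the trivial valuation when $Z$ is a point. For a non-zero rational section $s$ of $\omega_X^{\otimes-m}$ with $m>0$, and $v\in\Val_z$, put
$$v^\flat(s):=-m\cdot A_{X,\frac1m\ddiv(s)}(v).$$
For $m=0$ put $v^\flat:=v$. This number does not depend on the birational model $X$, and $v^\flat(ss')=v^\flat(s)+v^\flat(s')$. If $K_X+B$ is $\Rr$-Cartier and $D=\frac1m\ddiv(s)-B$, then
\begin{equation}\label{eq: flat}
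\tfrac1m v^\flat(s)=v(D)-A_{X,B}(v).
\end{equation}
Let $R_m(X,B)$ be the $\cO(Z)$-module consisting of $0$ and all $s$ with $\ddiv(s)\ge mB$. Put
$$\nu_{B,v}(t):=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\frac{R_m(X,B)}{\{s\mid v^\flat(s)\ge mt\}},\qquad
\Ww_B(v):=\frac1{n!}\int_\Rr e^{-t}\nu_{B,v}(t)\,dt.$$
The \emph{weighted volume} is
$$\Ww(X/Z\ni z,B):=\inf_{v\in\Val_z}\Ww_B(v).$$
We abbreviate it to $\Ww(X,B)$. It does not change when $Z$ is shrunk around $z$. It depends only on the modules $R_m(X,B)$, and it is non-increasing in $B$.
\end{defn}

Suppose that $(X/Z\ni z,B)$ is a log Fano fibration germ with $B$ a $\Qq$-divisor, and let $L:=-(K_X+B)$. For an ample $\Qq$-divisor $H$ and $t>0$, the limit
$$\vol(H;v<t):=\lim_{m}\frac{n!}{m^n}\dim\frac{H^0(X,mH)}{\{s\mid v(s)\ge mt\}}$$
over divisible $m$ exists. By \eqref{eq: flat},
\begin{equation}\label{eq: integral}
\Ww_B(v)=\frac{e^{A_{X,B}(v)}}{n!}\int_0^\infty e^{-t}\vol(L;v<t)\,dt.
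\end{equation}
This is the invariant of \cite{SZ24,HMQWZ26}. We have $\vol(\lambda H;v<\lambda t)=\lambda^n\vol(H;v<t)$. Adding a semi-ample divisor to $H$ does not decrease $\vol(H;v<t)$, since one can multiply by a section which does not vanish at the centre of $v$. These two facts give
\begin{equation}\label{eq: scaling}
\vol(H;v<\lambda t)\le\max\{1,\lambda^n\}\cdot\vol(H;v<t)\qquad(\lambda>0).
\end{equation}

The next estimate is the analogue for fibrations of \cite[Lemma 2.11]{Zhu24}.

\begin{lem}\label{lem: approximation}
Let $B',B'',B^+$ be effective $\Rr$-divisors on $X$ and $\eta\in(0,1)$, with $B'\le B^+$ and $B''\le(1-\eta)B'+\eta B^+$. Let $0\ne s_0\in R_{m_0}(X,B^+)$ with $m_0>0$. Then for every $v\in\Val_z$,
$$\Ww_{B''}(v)\ge(1-\eta)^n\,e^{-\eta\theta}\,\Ww_{B'}\big((1-\eta)v\big),\qquad\text{where }\theta:=v^\flat(s_0)/m_0.$$
\end{lem}
\begin{proof}
Given $m$, let $j:=\lceil\frac{\eta m}{(1-\eta)m_0}\rceil$ and $m':=m+jm_0$. Then $jm_0\ge\eta m'$, so multiplication by $s_0^j$ maps $R_m(X,B')$ into $R_{m'}(X,B'')$. It shifts $v^\flat$ by $jm_0\theta$, and $m/m'\to1-\eta$ as $m\to\infty$. Hence
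$$\nu_{B'',v}(t')\ge(1-\eta)^n\nu_{B',v}(t)\qquad\text{whenever }t'>(1-\eta)t+\eta\theta.$$
Now integrate, using $\nu_{B',v}(t)=\nu_{B',(1-\eta)v}((1-\eta)t)$.
\end{proof}

\begin{lem}\label{lem: model}
Let $(X/Z\ni z,\Delta)$ be a log Fano fibration germ, $X^q\to X$ a small $\Qq$-factorialization, and $0\le B\le\Delta$. Then there is a birational contraction $X\dashrightarrow\bar X$ over $Z$ such that, with $\bar B$ the image of $B$,
\begin{enumerate}
\item $(\bar X/Z\ni z,\bar B)$ is a log Fano fibration germ,
\item $A_{\bar X,\bar B}\le A_{X^q,B}$, and
\item $R_m(\bar X,\bar B)=R_m(X,B)$ for all $m$. In particular, $\Ww(\bar X,\bar B)=\Ww(X,B)\ge\Ww(X,\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The variety $X^q$ is of Fano type over $Z$ and $-(K_{X^q}+B)$ is big over $Z$. Let $\bar X$ be the ample model of this divisor \cite[Corollary 1.3.2]{BCHM10}. Then (2) holds by the negativity lemma. Choose $\Theta\ge\Delta$ such that $(X,\Theta)$ is klt and $K_X+\Theta\sim_\Rr0$. Its image on $\bar X$ is a klt boundary containing $\bar B$, which gives (1). If $s\in R_m(\bar X,\bar B)$, then $v^\flat(s)\ge-mA_{\bar X,\bar B}(v)$ for every divisorial valuation $v$. Taking for $v$ the prime divisors of $X$ and using (2), we get $s\in R_m(X,B)$. The other inclusion is clear.
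\end{proof}

We call $(\bar X,\bar B)$ the \emph{anticanonical model} of $(X,B)$.

\begin{defn}
Let a torus $T$ with cocharacter lattice $N_T$ act on $(X,B)\to Z$ and fix $z$. It acts canonically on rational sections of $\omega_X^{\otimes-m}$. A vector $\xi\in N_T\otimes\Rr$ defines a valuation $\wt_\xi$, and
\begin{equation}\label{eq: weight}
\wt_\xi^\flat\Big(\sum_us_u\Big)=\min\{\langle u,\xi\rangle\mid s_u\ne0\}\qquad\text{if $s_u$ has weight $u$.}
\end{equation}
Indeed, after dividing by the kernel of the action, $X$ is birational to a product $T\times Q$, and $\wt_\xi$ has log discrepancy $0$ with respect to every $T$-invariant rational volume form.

We call $\xi$ a \emph{Reeb vector} if $\langle u,\xi\rangle>0$ for every weight $u$ of the ideal $\fm_z\subset\cO(Z)$. In this case $\wt_\xi\in\Val_z$, and every non-empty closed $T$-invariant subset of $X$ meets $f^{-1}(z)$. A log Fano fibration germ with $\Qq$-coefficients is called \emph{semistable} if it comes with a torus action and a Reeb vector $\xi$ such that $\Ww(X,B)=\Ww_B(\wt_\xi)$.
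\end{defn}

We need the stable degeneration theorem in the following form. Its central fibre is K-semistable, so its Reeb valuation minimizes the weighted volume.

\begin{thm}[{\cite{HMQWZ26}}]\label{thm: degeneration}
Let $(X/Z\ni z,\sum b_jB_j)$ be a log Fano fibration germ with all $b_j\in\Qq$. Then there is a semistable log Fano fibration germ $(X_0/Z_0\ni z_0,\sum b_jB_{0,j})$ with the same dimension and the same weighted volume, where the $B_{0,j}$ are effective Weil divisors.
\end{thm}

For a klt singularity $y\in(Y,\Delta)$ of dimension $d$ and a valuation $w$ centred at $y$, let $\nvol(w)=A_{Y,\Delta}(w)^d\vol(w)$. The local volume $\nvol(y,Y,\Delta)$ is the infimum of these numbers. It is attained at a valuation which is unique up to scaling \cite{Blu18,XZ21}, and it is at most $d^d$ \cite[Theorem 1.6]{LX19}.

\begin{thm}\label{thm: local}
For every $d$ there is $c_d>0$ such that the following hold for each $d$-dimensional klt singularity $y\in(Y,\Delta)$ with $\Qq$-coefficients and local volume $V$.
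\begin{enumerate}
\item \emph{(\cite[Corollary 1.4]{XZ21})} Every $\Qq$-Cartier Weil divisor has index at most $d^d/V$ at $y$.
\item \emph{(\cite[Theorem 1.3]{Zhu24})} If $K_Y$ is $\Qq$-Cartier, then $(Y,(1+c_dV)\Delta)$ is lc at $y$.
\item \emph{(\cite[Lemma 3.4]{Zhu24})} For $0\ne g\in\fm_y$ and every valuation $w$ centred at $y$ with finite log discrepancy,
$$\lct_y(Y,\Delta;\ddiv g)\ge c_d\cdot\frac{V}{\nvol(w)}\cdot\frac{A_{Y,\Delta}(w)}{w(g)}.$$
\end{enumerate}
\end{thm}

The boundedness theorem of Xu and Zhuang enters through the next lemma.

\begin{lem}\label{lem: izumi}
Let $d$ be a positive integer, $\epsilon>0$, and $I\subset[0,1]\cap\Qq$ a finite set. There is $C>0$ such that for every $d$-dimensional klt singularity $y\in(Y,\Delta)$ with $\Delta\in I$ and local volume at least $\epsilon$,
\begin{enumerate}
\item the multiplicity and the embedding dimension of $Y$ at $y$ are at most $C$, and
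\item $w(g)\le C\cdot A_{Y,\Delta}(w)$ for all $g\in\fm_y\setminus\fm_y^2$ and all valuations $w$ centred at $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w_0$ be the minimizer of $\nvol$ with $A_{Y,\Delta}(w_0)=1$. By \cite{LX18,XZ22}, its graded ring defines a K-semistable log Fano cone with the same local volume and with coefficients in $I_+$. These cones form a bounded family \cite[Theorem 1.1]{XZ24}. The Izumi inequality holds uniformly in a bounded family \cite[Theorem 20]{BL21}. So the minimal homogeneous generators of the graded ring, which have order $1$ at the vertex, have weight at most a uniform constant $C_1$.

Suppose that $w_0(g)\ge\lambda$. Modulo an element of arbitrarily large value, $g$ is a sum of monomials of degree at least $\lambda/C_1$ in lifts of these generators. Hence $g\in\fm_y^{\lceil\lambda/C_1\rceil}$. It follows that $\mult_yY\le C_1^d\vol(w_0)\le C_1^dd^d$. Since $Y$ is Cohen--Macaulay, its embedding dimension is at most $\mult_yY+d-1$. If $g\in\fm_y\setminus\fm_y^2$, then $w_0(g)\le C_1$, so $\lct_y(Y,\Delta;\ddiv g)\ge c_d/C_1$ by Theorem \ref{thm: local}(3). This gives (2).
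\end{proof}

\section{Germs with weighted volumes bounded away from zero}

In this section $(X/Z\ni z,B)$ is a log Fano fibration germ of dimension $n$ with $\Qq$-coefficients. We write $L=-(K_X+B)$, $A=A_{X,B}$, $R_m=R_m(X,B)$ and $\Ww=\Ww(X,B)$.

\subsection{Comparison with local volumes}
Let $N$ be a positive integer such that $NL$ is Cartier. The \emph{$N$-cone} of the germ is
$$Y:=\Spec\bigoplus_{N\mid m}R_m.$$
Its vertex $o$ is defined by $\fm_z$ and the elements of positive degree. Let $\pi\colon\tilde Y\to X$ be the total space of $\cO_X(-NL)$, with zero section $E$. Then $N(K_{\tilde Y}+\pi^*B+(1-\frac1N)E)\sim0$. Let $\Delta$ be the push-forward of $\pi^*B+(1-\frac1N)E$ under the proper birational morphism $\tilde Y\to Y$. Thus $(Y,\Delta)$ is klt and $N(K_Y+\Delta)\sim0$. The divisor $E$ survives on $Y$ exactly when $f$ is birational.

The $\Gm$-invariant valuations centred at $o$ with finite log discrepancy are the valuations $w_{v,t}$, for $v\in\Val_z$ and $t>0$, given by
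\begin{equation}\label{eq: cone valuation}
w_{v,t}(s)=v^\flat(s)+m(A(v)+t)\quad(s\in R_m).
\end{equation}
They satisfy $A_{Y,\Delta}(w_{v,t})=A(v)+t$.

Put $V(v):=\vol(L;v<A(v))$ if $v$ is non-trivial, and $V(v):=L^n$ if $v$ is trivial. Comparisons of the following kind can be found in \cite{SZ24,Oda25,Bdd26}. We prove the versions that we use.

\begin{lem}\label{lem: comparison}
\begin{enumerate}
\item $V(v)\ge\Ww/2e$ for every $v\in\Val_z$.
\item Let $X'$ be $X$ or a small $\Qq$-factorialization of $X$. Then $\nvol(x,X',B)\ge\Ww/2e$ for every closed point $x\in X'$ over $z$.
\item The $N$-cone satisfies $\nvol(o,Y,\Delta)\ge\Ww/2eN$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $v$ is trivial, then $\Ww\le V(v)/n!$. Otherwise rescale $v$ so that $A(v)=1$, which does not change $V(v)$. By \eqref{eq: integral} and \eqref{eq: scaling},
$$\Ww\le\frac e{n!}\,V(v)\int_0^\infty e^{-t}\max\{1,t^n\}\,dt\le2e\,V(v).$$

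(2) If $v$ is centred at $x$, then $H^0(X,mL)/\{v\ge mt\}$ embeds into $\cO_{X',x}/\{v\ge mt\}$. So $V(v)\le\nvol(v)$, and we apply (1).

(3) By uniqueness the minimizer is $\Gm$-invariant, so it is some $w=w_{v,t}$. We may assume that $A(v)+t=1$. By \eqref{eq: cone valuation}, the colength of $\{w\ge k\}$ is at least
$$\sum_{N\mid m,\ m<k}\dim\frac{R_m}{\{v^\flat\ge k-m\}}\ \ge\ \big(V(v)+o(1)\big)\frac{k^{n+1}}{N(n+1)!}.$$
Hence $\nvol(w)\ge V(v)/N$, and we apply (1).
\end{proof}

\begin{lem}\label{lem: minimizer}
There is $c=c(n)\in(0,1)$ with the following property. If $v\in\Val_z$ satisfies $\Ww_B(v)=\Ww>0$, then
\begin{enumerate}
\item $A(v)\le n$,
\item $v(g)\ge c$ for every $g\in\fm_z$, and
\item $\big(X,B+\frac{c}{v(D)+1}D\big)$ is lc near $f^{-1}(z)$ for every $\Qq$-divisor $0\le D\sim_\Qq L$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0<\lambda<1$, \eqref{eq: scaling} gives $\Ww\le\Ww_B(\lambda v)\le e^{(\lambda-1)A(v)}\lambda^{-n}\Ww$. Letting $\lambda\to1$ we get (1).

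Take any $N$-cone and put $w:=w_{v,1}$. Given $k$, choose a multiple $k'\ge k$ of $N$ with $k'=k+O(1)$, such that $(k'-m)L$ is globally generated for all multiples $m<k$ of $N$. Then the colength of $\{w\ge k\}$ is
$$\sum_{N\mid m,\ m<k}\dim\frac{H^0(X,mL)}{\{v\ge k-m\}}\ \le\ \Big(\frac kN+1\Big)\dim\frac{H^0(X,k'L)}{\{v\ge k'\}}.$$
So $\vol(w)\le\frac{n+1}N\vol(L;v<1)$. By \eqref{eq: integral}, $\vol(L;v<1)\le e\,n!\,\Ww$. Moreover $1\le A_{Y,\Delta}(w)\le n+1$. Together with Lemma \ref{lem: comparison}(3), this bounds $\nvol(w)/\nvol(o,Y,\Delta)$ in terms of $n$ alone, because $N$ and $\Ww$ cancel.

By Theorem \ref{thm: local}(3), there is $c=c(n)\in(0,1)$ with $\lct_o(Y,\Delta;\ddiv g)\ge c/w(g)$ for all $0\ne g\in\fm_o$. This threshold is at most $1$, which gives (2). For (3), write $D=\frac1m\ddiv(s)-B$ with $s\in R_m$ and $N\mid m$, and note that $w(s)=m(v(D)+1)$.
\end{proof}

\subsection{Bounded anticanonical models}
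From now on we fix $n$ and $\epsilon\in(0,1)$, and put $\gamma:=1/\lceil1/\epsilon\rceil$. Let $\cS(n,\epsilon)$ be the class of semistable germs $(X/Z\ni z,B;T,\xi)$ of dimension $n$ such that $\Ww(X,B)\ge\epsilon$ and all non-zero coefficients of $B$ are at least $\epsilon$. There is no bound on their denominators. For such a germ, $(\bar X,\bar B)$ denotes the anticanonical model of $(X,\gamma\Supp B)$. Since $\bar X=\Proj\bigoplus_mR_m(X,\gamma\Supp B)$, the torus $T$ acts on it.

\begin{prop}\label{prop: bounded}
There are a positive integer $N$ and a constant $C$, depending only on $n$ and $\epsilon$, such that the following hold for every germ in $\cS(n,\epsilon)$. The divisor $N(K_{\bar X}+\bar B)$ is Cartier, and the $N$-cone $(Y,\Delta)$ of $(\bar X,\bar B)$ has a closed embedding $(y_1,\dots,y_l)\colon Y\to\Aa^l$ by $(T\times\Gm)$-eigenfunctions such that
\begin{enumerate}
\item $l\le C$,
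\item $\deg y_i\le w(y_i)\le C$ for each $i$, where $w:=w_{\wt_\xi,1}$, and
\item the closures of $Y$ and of $\Supp\Delta$ in $\mathbb P^l$ have degree at most $C$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $n$ and $\epsilon$.

By Lemma \ref{lem: model}, $\Ww(\bar X,\bar B)\ge\epsilon$. By Lemma \ref{lem: comparison}(2) and Theorem \ref{thm: local}(1), there is a multiple $N$ of $1/\gamma$, depending only on $n$ and $\epsilon$, such that $N(K_{\bar X}+\bar B)$ is Cartier along the fibre over $z$. The non-Cartier locus is closed and $T$-invariant, so it is empty. By Lemma \ref{lem: comparison}(3), $\nvol(o,Y,\Delta)\ge\epsilon/2eN$. As $\Delta\in\{\gamma,1-\frac1N\}$, Lemma \ref{lem: izumi} applies to $o\in(Y,\Delta)$.

Next we bound $A_{Y,\Delta}(w)$. By Lemma \ref{lem: comparison}(2) and Theorem \ref{thm: local}(2), the pair $(X^q,(1+\delta)B)$ is lc along the fibre over $z$, where $\delta:=c_n\epsilon/2e$. So $\wt_\xi(B)\le A(\wt_\xi)/\delta$ on $X^q$. By Lemmas \ref{lem: model}(2) and \ref{lem: minimizer}(1),
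$$A_{Y,\Delta}(w)=1+A_{\bar X,\bar B}(\wt_\xi)\le1+A(\wt_\xi)+\wt_\xi(B)\le1+n+\frac n\delta.$$

By \eqref{eq: weight} and \eqref{eq: cone valuation}, $w$ is the valuation of a real grading of $\cO(Y)$ which comes from $T\times\Gm$. Elements of degree $m>0$ have value at least $m$. Elements of $\fm_z$ have value at least $c=c(n)$, by Lemma \ref{lem: minimizer}(2) applied to $(X,B)$. So $w(\fm_o)\ge c$.

Choose eigenfunctions $y_1,\dots,y_l$ which lift a basis of $\fm_o/\fm_o^2$. They generate $\cO(Y)$ by the graded Nakayama lemma. By Lemma \ref{lem: izumi}, $l$ is bounded and
$$c\le w(y_i)\le C_1$$
for a bounded constant $C_1$. This proves (1) and (2).

A polynomial of degree at most $k$ in the $y_i$ involves only weights $\le C_1k$. The homogeneous ideal $\fm_o^{k'}$ involves only weights $\ge ck'$. So the space of functions on $Y$ given by such polynomials injects into $\cO(Y)/\fm_o^{k'}$ as soon as $k'>C_1k/c$. Hence $Y$ has degree at most $(C_1/c)^{n+1}\mult_oY$, which is bounded.

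We may assume that $y_1,\dots,y_{n+1}$ are algebraically independent. Let $\Omega$ be a generator of $\cO_Y(N(K_Y+\Delta))$. The units of $\cO(Y)$ are constant, so $\Omega$ is an eigenvector. Its weight is $NA_{Y,\Delta}(w)>0$, by \eqref{eq: weight} applied on $Y$. The non-zero eigenfunction
$$J:=(dy_1\wedge\dots\wedge dy_{n+1})^{\otimes N}/\Omega$$
is regular, vanishes on $\Supp\Delta$, and has weight at most $N(n+1)C_1$. It is therefore a polynomial of degree at most $N(n+1)C_1/c$ in the $y_i$. By B\'ezout's theorem, $\Supp\Delta$ has bounded degree.
\end{proof}

\section{Finiteness of Hilbert functions}

We keep the notation of Proposition \ref{prop: bounded}. Let $\Tt\subset\Gm^l$ be the identity component of the stabilizer of $(Y,\Delta)$. It contains the image of $T$ and the one-parameter subgroup given by the degree. Let $T'$ be the quotient of $\Tt$ by this subgroup, and let $M$ be its character lattice. Then $T'$ acts on $(\bar X,\bar B)\to Z$, the action of $T$ factors through $T'$, and we regard $\xi$ as a Reeb vector of $T'$.

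Let $P_1,\dots,P_p$ be the prime divisors of $X$ which are components of $B$ or are contracted by $X\dashrightarrow\bar X$. By Lemma \ref{lem: model}(2), they belong to the finite set
$$\cP:=\{\text{components of }\bar B\}\cup\{P\text{ exceptional over }\bar X\mid A_{\bar X,\bar B}(P)\le1\}.$$
Since $T'$ is connected, it preserves each $P_j$.

For $m\in\Zz$, $k\in\Zz^p$ and $u\in M$, let $h(m,k,u)$ be the dimension of the space of rational sections $s$ of $\omega_X^{\otimes-m}$ of weight $u$ such that
$$\ord_{P_j}s\ge k_j\ \text{ for all }j,\qquad\ord_Qs\ge0\ \text{ for every other prime divisor }Q\subset X.$$
Thus $h$ is non-increasing in $k$. If $B=\sum b_jP_j$ and $b=(b_j)$, then
\begin{equation}\label{eq: hilbert}
\dim R_m(X,B)_u=h(m,\lceil mb\rceil,u).
\end{equation}
The \emph{type} of the germ is the collection consisting of $l$, the degrees of the $y_i$, the torus $\Tt\subset\Gm^l$, the number $p$, and the function $h$.

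\begin{prop}\label{prop: types}
The germs in $\cS(n,\epsilon)$ have only finitely many types.
\end{prop}
\begin{proof}
By Proposition \ref{prop: bounded} we may fix $l$ and the degrees of the $y_i$, and the pairs $(Y,\Delta)$ are points of finitely many products of Chow varieties. The stabilizer of a Chow point in $\Gm^l$ depends only on which of its weight components vanish. So we may fix $\Tt$ as well.

We use Noetherian induction on the parameter space. It is enough to consider a family over an integral variety $S$ in which the points coming from $\cS(n,\epsilon)$ are dense, and to prove finiteness over a dense open subset. We may replace $S$ by any variety which is \'etale over it, and we do so without further mention.

\medskip
\noindent\textbf{Step 1.} Taking $\Proj$, we get a family $(\bar X_s,\bar B_s)\to Z_s$, $s\in S$, with a fibrewise action of $T'$. Consider the conditions that $\bar X_s$ is normal and integral, that $N(K_{\bar X_s}+\bar B_s)$ is Cartier and anti-ample over $Z_s$, and that the pair is klt. They define a constructible subset of $S$ which contains a dense set. So they hold on the geometric generic fibre $(\bar X_\eta,\bar B_\eta)$.

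Choose a $T'$-equivariant log resolution $W_\eta\to\bar X_\eta$ on which the components of the crepant boundary with positive coefficient are disjoint. Every divisor which is exceptional over $W_\eta$ then has log discrepancy greater than $1$. We spread this resolution out over $S$, so that all of its boundary and exceptional components have irreducible fibres and the same properties hold for every $s$. The set $\cP$ of each fibre is now identified with that of the generic fibre. In particular $p$ is bounded, and we may fix the ordered subset $\{P_1,\dots,P_p\}\subset\cP$.

\medskip
\noindent\textbf{Step 2.} Let $U_s\subset W_s$ be the complement of those exceptional divisors of $W_s\to\bar X_s$ which are not among the $P_j$. Consider the torus bundle
$$\hat U_s:=\Spec_{U_s}\bigoplus_{(m,k)\in\Zz\times\Zz^p}\cO_{U_s}\Big(-mK_{U_s}-\sum k_jP_j\Big).$$
If $s$ comes from a germ $X$, then $U_s$ and $X$ have the same prime divisors. So $h$ is the Hilbert function of the $(\Zz\times\Zz^p\times M)$-graded ring $\cO(\hat U_s)$. We have to show that this function is constant on a dense open subset of $S$.

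By \cite[Corollary 1.4.3]{BCHM10}, there is a $\Qq$-factorial model $X_\eta\to\bar X_\eta$ which extracts exactly the exceptional $P_j$. It is of Fano type over $Z_\eta$ and has the same prime divisors as $U_\eta$. Hence $\cO(\hat U_\eta)$ is finitely generated \cite[Corollary 1.3.2]{BCHM10}. Let $F_\eta$ be its spectrum, which is normal. The morphism $\hat U_\eta\to F_\eta$ is birational because $-K_{X_\eta}$ is big over $Z_\eta$. Its image contains the generic point of every prime divisor. Otherwise a rational function with poles only along that divisor would give an element of $\cO(\hat U_\eta)$ which is not regular on $F_\eta$. Here we use that $\cO(\hat U_\eta)$ is the intersection of the divisorial valuation rings of $\hat U_\eta$, so its localization at each height one prime is one of these rings. Therefore $\hat U_\eta\to F_\eta$ has an inverse on an open subset $F_\eta^\circ$ whose complement has codimension at least $2$.

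\medskip
\noindent\textbf{Step 3.} We spread $F_\eta$ out to a flat affine family $F\to S$ which carries the grading. We may assume that for every $s$ the fibre $F_s$ is normal, and that $\hat U_s\to F_s$ is birational with an inverse on an open subset $F_s^\circ$ whose complement has codimension at least $2$. Then
$$\cO(F_s)\subset\cO(\hat U_s)\subset\cO(F_s^\circ)=\cO(F_s).$$
The part of degree $(0,0,0)$ of $\cO(F_\eta)$ consists of the $T'$-invariant functions on $\bar X_\eta$. These are constant, since $T'$ has a Reeb vector. So we may assume that this part of $\cO_F$ is $\cO_S$. Each graded piece of $\cO_F$ is then a finite flat $\cO_S$-module, and the dimension of its fibres is constant.
\end{proof}

A type determines the cone $\sigma$ of Reeb vectors of $T'$, because $h(0,0,u)=\dim\cO(Z)_u$. For $b\in[0,1]^p$ we put
\begin{equation}\label{eq: G}
G_h(b):=\inf_{\zeta\in\sigma}\int_\Rr e^{-t}\,\limsup_{m\to\infty}\frac1{m^n}\sum_{\langle u,\zeta\rangle<mt}h(m,\lceil mb\rceil,u)\,dt.
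\end{equation}
This function depends only on the type, and it is non-increasing.

\begin{cor}\label{cor: formula}
If a germ in $\cS(n,\epsilon)$ has Hilbert function $h$ and boundary $B=\sum b_jP_j$, then $\Ww(X,B)=G_h(b)$.
\end{cor}
\begin{proof}
For $\zeta\in\sigma$, the valuation $\wt_\zeta$ of $\Cc(X)=\Cc(\bar X)$ lies in $\Val_z$. By \eqref{eq: weight} and \eqref{eq: hilbert}, the integral in \eqref{eq: G} equals $\Ww_B(\wt_\zeta)$. This is at least $\Ww(X,B)$, with equality for $\zeta=\xi$.
\end{proof}

\section{Proof of the main theorems}

We first pass from arbitrary germs to semistable ones.

\begin{lem}\label{lem: reduction}
Let $\epsilon\in(0,1)$, $\Gamma\subset\{0\}\cup[\epsilon,1]$, and $a\in\cW_{n,\Gamma}\cap[\epsilon,+\infty)$. Then there is a sequence of germs in $\cS(n,\epsilon/2)$, all of the same type, such that
\begin{enumerate}
\item their weighted volumes converge to $a$, and
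\item their coefficient vectors $c_k$ converge to some $c\in(\Gamma_+)^p$, and each coordinate of $c_k$ is either identically $0$ or strictly increasing in $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $a=\Ww(X,B)$ with $B=\sum b_jB_j$ and $b_j\in\Gamma\setminus\{0\}$. For each $j$ choose rational numbers $b_{k,j}\ge\epsilon/2$ which increase strictly to $b_j$, and put $B_k:=\sum b_{k,j}B_j$. Then $\Ww(X,B_k)\ge a$.

Since $-(K_X+B)$ is ample, there are $\delta>0$ and a non-zero $s_0\in R_{m_0}(X,B^+)$ with $m_0>0$, where $B^+:=B+\delta\Supp B$. Fix $v\in\Val_z$ and $\eta\in(0,1)$. For $k\gg0$ we have $B\le(1-\eta)B_k+\eta B^+$, so Lemma \ref{lem: approximation} gives
$$\Ww(X,B_k)\le(1-\eta)^{-n}e^{\eta v^\flat(s_0)/m_0}\,\Ww_B(v).$$
Let $k\to\infty$, then let $\eta\to0$, and then take the infimum over $v$. We get $\Ww(X,B_k)\to a$.

Apply Theorem \ref{thm: degeneration} to the anticanonical model of $(X,B_k)$. This gives a germ in $\cS(n,\epsilon/2)$ with weighted volume $\Ww(X,B_k)$. Each of its coefficients has the form $\sum_jn_jb_{k,j}$ with integers $0\le n_j\le2/\epsilon$. By Proposition \ref{prop: types} we may pass to a subsequence on which the type and all of these integers are constant. This subsequence has the required properties.
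\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite list}]
Write $c'\prec c$ if for every $j$ either $0\le c'_j<c_j$ or $c'_j=c_j=0$. For each of the finitely many types in $\cS(n,\epsilon/2)$, put
$$\hat G_h(c):=\inf_{c'\prec c}G_h(c').$$
This function is non-increasing, because $c'\prec c\le d$ implies $c'\prec d$. After adding dummy variables we may assume that $p$ is the same for all types.

Let $a\in\cW_{n,\Gamma}\cap[\epsilon,+\infty)$, and take $h$ and $c_k\to c$ from Lemma \ref{lem: reduction}. Then $c_k\prec c$, and every $c'\prec c$ satisfies $c'\le c_k$ for $k\gg0$. By Corollary \ref{cor: formula},
$$a=\lim_{k\to\infty}G_h(c_k)=\hat G_h(c).$$
So the functions $\hat G_h$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: acc}]
Suppose that $a_1<a_2<\cdots$ is a sequence in $\cW_{n,\Gamma}$. After dropping $a_1$, we can choose $\epsilon\in(0,1)$ such that all $a_i\ge\epsilon$ and $\Gamma\subset\{0\}\cup[\epsilon,1]$. By Theorem \ref{thm: finite list}, on a subsequence we have $a_i=G(c_i)$ for a single non-increasing function $G$ and points $c_i\in(\Gamma_+)^p$. Each element of $\Gamma_+$ is a sum of at most $1/\epsilon$ elements of $\Gamma$, so $\Gamma_+$ satisfies the DCC. On a further subsequence $c_i\le c_{i+1}$ in every coordinate. Then $a_i\ge a_{i+1}$, a contradiction.
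\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: other}]
If $\Gamma$ is finite, then so is $\Gamma_+$, and (1) follows from Theorem \ref{thm: finite list}. If $\Gamma$ satisfies the ACC, then so does $\Gamma_+$, and (2) follows from the preceding argument with all inequalities reversed.
\end{proof}

The last proof compares each boundary with the limit boundary and then appeals to discreteness, as is done for local volumes in \cite[Section 5]{HLQ24}. The point is to find uniform room above the boundary.

\begin{proof}[Proof of Theorem \ref{thm: closed}]
Let $a>0$ be an accumulation point of $\cW_{n,\Gamma}$. By Lemma \ref{lem: reduction}, Proposition \ref{prop: types} and a diagonal argument, there are $\epsilon>0$ and germs $(X_i/Z_i\ni z_i,B_i;\xi_i)$ in $\cS(n,\epsilon)$, all of one type, with the following properties. We have $\Ww(X_i,B_i)\to a$, and the coefficient vectors $b_i$ converge to some $b\in(\overline{\Gamma_+})^p$. On $X_i$ we put
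$$\Sigma_i:=\sum_{j=1}^pP_j,\qquad B_i^\infty:=\sum_{j=1}^pb_jP_j.$$

\medskip
\noindent\textbf{Step 1.} We show that there are $\delta>0$, $m>0$, $k$ and $u$ such that $h(m,k,u)\ne0$ and $k_j\ge m(b_j+2\delta)$ for all $j$.

Fix an integral vector $\zeta\in\sigma$, with $\zeta=0$ if the $Z_i$ are points. For $b'\in[0,2]^p$ put
$$\Phi(b'):=\limsup_{m\to\infty}\frac{n!}{m^n}\sum_{\langle u,\zeta\rangle\le0}h(m,\lceil mb'\rceil,u).$$
By \eqref{eq: flat}, \eqref{eq: weight} and Lemma \ref{lem: comparison}(1) applied on $X_i$, we have $\Phi(b_i)\ge V(\wt_\zeta)\ge\epsilon/2e$.

We interpret $\Phi$ on the anticanonical model $\bar f\colon\bar X\to Z$ belonging to the first germ. If $Z$ is a point, let $X^c:=\bar X$ and $E_\infty:=0$. Otherwise let
$$X^c:=\Big((\bar X\times\Aa^1)\setminus(\bar f^{-1}(z)\times\{0\})\Big)\Big/\Gm,$$
where $\Gm$ acts through $\zeta$ on $\bar X$ and with weight $1$ on $\Aa^1$. This is a normal projective variety which contains $\bar X$ as the complement of a prime divisor $E_\infty$, and $\ord_{E_\infty}$ is proportional to $\wt_{-\zeta}$. By \eqref{eq: weight}, all weights of a section $s$ satisfy $\langle u,\zeta\rangle\le0$ if and only if $\ord_{E_\infty}s\ge m$.

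Let $W\to X^c$ be a resolution on which all $P_j$ appear, and let $F$ be the sum of its other exceptional divisors. There is a constant $C_2$ such that sections of $-mK_{X^c}$ have poles of order at most $C_2m$ along $F$. Hence the sum in the definition of $\Phi(b')$ is $h^0(W,\lfloor mD(b')\rfloor)$, where
$$D(b'):=-K_W-\sum b'_jP_j-E_\infty+C_2F.$$
So $\Phi(b')=\vol(D(b'))$ is continuous. It follows that $\Phi(b)>0$, and that $\Phi(b_1+2\delta,\dots,b_p+2\delta)>0$ for some $\delta>0$. This proves the claim.

\medskip
\noindent\textbf{Step 2.} All $X_i$ have the same function $h$. So Step 1 gives on each $X_i$ a section $s_i$ of $\omega_{X_i}^{\otimes-m}$ of weight $u$ such that, for $i\gg0$,
$$D_i:=\tfrac1m\ddiv(s_i)-B_i\ge\delta\Sigma_i.$$
By Proposition \ref{prop: bounded}(2), the $\xi_i$ are the images of a bounded set of vectors in $N_\Tt\otimes\Rr\subset\Rr^l$. Hence
$$\wt_{\xi_i}(D_i)=\tfrac1m\langle u,\xi_i\rangle+A_{X_i,B_i}(\wt_{\xi_i})$$
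is bounded from above, by Lemma \ref{lem: minimizer}(1). By Lemma \ref{lem: minimizer}(3), there is a rational number $\tau\in(0,1)$, independent of $i$, such that $(X_i,B_i^+)$ is klt after shrinking $Z_i$, where
$$B_i^+:=B_i+\tau D_i\ge B_i+\tau\delta\Sigma_i.$$
Moreover $-(K_{X_i}+B_i^+)\sim_\Qq-(1-\tau)(K_{X_i}+B_i)$ is ample. So a general section $s_i^+\in R_{m_i}(X_i,B_i^+)$, with $m_i$ sufficiently divisible, defines a klt pair $(X_i,\frac1{m_i}\ddiv(s_i^+))$. In particular $v^\flat(s_i^+)\le0$ for every $v\in\Val_{z_i}$.

\medskip
\noindent\textbf{Step 3.} Fix $\eta\in(0,1)$. For $i\gg0$ we have $B_i^\infty\le B_i^+$, as well as
$$B_i^\infty\le(1-\eta)B_i+\eta B_i^+\qquad\text{and}\qquad B_i\le(1-\eta)B_i^\infty+\eta B_i^+.$$
Two applications of Lemma \ref{lem: approximation} with the section $s_i^+$ give
$$(1-\eta)^n\,\Ww(X_i,B_i)\le\Ww(X_i,B_i^\infty)\le(1-\eta)^{-n}\,\Ww(X_i,B_i).$$
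Thus $\Ww(X_i,B_i^\infty)\to a$. By Lemma \ref{lem: model}, applied with $\Delta=B_i^+$, these numbers lie in $\cW_{n,\{b_1,\dots,b_p\}}$ for $i\gg0$. By Corollary \ref{cor: other}(1), they are eventually equal to $a$. Hence $a\in\cW_{n,\overline{\Gamma_+}}$.
\end{proof}

\section{Further discussions}

\begin{rem}\label{rem: sharp}
If $X=Z$, then $\vol(L;v<t)=\vol(v)t^n$, so $\Ww_B(v)=e^{A_{X,B}(v)}\vol(v)$. Minimizing over the multiples of $v$ gives $\Ww=(e/n)^n\nvol$. For a hyperplane $H\subset\Aa^n$ through the origin we get
$$\Ww(\Aa^n/\Aa^n\ni0,bH)=e^n(1-b).$$
Hence $\cW_{n,\Gamma}$ satisfies the ACC if and only if $\Gamma$ satisfies the DCC.
\end{rem}

\begin{rem}\label{rem: ampleness}
Ampleness can be lost in the limit even though the weighted volume stays away from zero. Let $X\to\Aa^2$ be the blow-up of the origin, with exceptional curve $E$. Let $C_1,C_2$ be the strict transforms of the coordinate axes, and put $B_b:=b(C_1+C_2)$. Then $-(K_X+B_b)\cdot E=1-2b$, so we get a log Fano fibration germ exactly when $b<\frac12$. For $b=\frac12$, the anticanonical model is $\Aa^2$ with half of each axis, and its weighted volume is $e^2/4$. Therefore $\Ww(X,B_b)\ge e^2/4$ for all $b<\frac12$. This is why the proof of Theorem \ref{thm: closed} has to change the model.
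\end{rem}

\begin{rem}
By Lemma \ref{lem: model}, all results of Section \ref{sec: intro} remain true for the larger class of $(X/Z\ni z,B)$ such that $B\le\Delta$ for some log Fano fibration germ $(X/Z\ni z,\Delta)$. Here $K_X+B$ need not be $\Rr$-Cartier. For $X=Z$, this class consists of the singularities of klt type.
\end{rem}

\begin{thebibliography}{HMQWZ26}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bdd26]{Bdd26} \emph{Boundedness of Fano fibration germs}, preprint, arXiv:2612.45932.

\bibitem[Blu18]{Blu18} H. Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018), 820--849.

\bibitem[BL21]{BL21} H. Blum and Y. Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

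\bibitem[BLXZ23]{BLXZ23} H. Blum, Y. Liu, C. Xu, and Z. Zhuang, \emph{The existence of the K\"ahler--Ricci soliton degeneration}, Forum Math. Pi \textbf{11} (2023), e9.

\bibitem[HL24]{HL24} Jiyuan Han and C. Li, \emph{Algebraic uniqueness of K\"ahler--Ricci flow limits and optimal degenerations of Fano varieties}, Geom. Topol. \textbf{28} (2024), 539--592.

\bibitem[HLQ24]{HLQ24} Jingjun Han, J. Liu, and L. Qi, \emph{ACC for local volumes}, arXiv preprint, August 2024.

\bibitem[HMQWZ26]{HMQWZ26} Jiyuan Han, M. Miao, L. Qi, L. Wang, and T. Zhang, \emph{Stable degenerations of log Fano fibration germs}, arXiv:2603.09269.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Li18]{Li18} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

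\bibitem[LX18]{LX18} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018), 1--79.

\bibitem[LX19]{LX19} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

\bibitem[Oda25]{Oda25} Y. Odaka, \emph{On Sun--Zhang's theory of Fano fibrations: weighted volumes, moduli and bubbling Fano fibrations}, arXiv preprint, 2025.

\bibitem[SZ24]{SZ24} S. Sun and J. Zhang, \emph{K\"ahler--Ricci shrinkers and Fano fibrations}, arXiv:2410.09661.

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\bibitem[XZ22]{XZ22} C. Xu and Z. Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025), 585--626.

\bibitem[XZ24]{XZ24} C. Xu and Z. Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

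\bibitem[Zhu24]{Zhu24} Z. Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. \textbf{33} (2024), 521--565.

\end{thebibliography}

\end{document}
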